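\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newenvironment{pf}[1][Proof]{\medskip\noindent{\em #1.}\ }{\hfill$\Box$\medskip}

\title{A density principle for auxetic periodic design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in any dimension $d\geq 3$, a periodic framework whose graph passes one rank test becomes strictly auxetic after an arbitrarily small displacement of its joints, periodic on a large cell. For frameworks with the edge count of silica and zeolites, the whole space of infinitesimal lattice deformations can be prescribed in this way, to any accuracy. In the plane, we determine all periodic graphs which have generic strictly auxetic placements on some cell.
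\end{abstract}

\section{Introduction}

A periodic framework has two ingredients: a graph, which records the bars, and a placement, which locates the joints. The graph is often imposed by chemistry or by a fabrication process, while the placement can be adjusted. This paper asks how far the graph restricts the {\em auxetic capabilities} of the framework. For a large class of graphs in dimension three and higher, we find that auxetic placements occur arbitrarily close to every placement.

\paragraph{Auxetic behavior.} A structure is auxetic if it widens when stretched. In the geometric theory of Borcea and Streinu \cite{BSgeom}, this is a property of a deformation path: the Gram matrix of a basis of periods must have positive semidefinite velocity. The path is {\em strictly} auxetic when the velocity is positive definite.

\paragraph{Auxetic design.} Several general constructions are known. Periodic pseudo-triangulations give planar examples \cite{BSlift}, and suitable finite linkages give infinitely many examples in every dimension \cite{BSnew}. Diagrams of homothetic ellipsoids describe all strictly auxetic infinitesimal deformations and generate examples over a given quotient multigraph \cite{BSstructure}. Milton \cite{Milton13} approximates arbitrary macroscopic trajectories by specially built mechanisms. In all these constructions, the infinite graph is part of the output.

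\paragraph{Prescribed graphs.} Much less is known when the graph is given. The case of greatest interest has $n$ vertex orbits and $m=dn$ edge orbits, a count which forces flexibility when the constraints are independent \cite{GH,BSflex}. It includes the zeolites, whose auxetic properties were the subject of a question raised in \cite{Grima}. For $d=3$, whether a sufficiently general framework of this kind is auxetic can be decided from an associated elliptic curve \cite{BSelliptic}, and the answer may be negative. Numerical work has tuned the Poisson's ratio of elastic networks by deleting bonds \cite{GLN,Reid}, which changes the graph.

\paragraph{Main contribution.} We keep the graph and allow the cell of periodicity to grow. Call a periodic graph {\em admissible} if, in at least one placement, its edge constraints are independent and the metric of some hyperplane can be varied freely to first order. This is a single rank condition. All the regular frameworks of \cite{BSelliptic} satisfy it. We prove three results.

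\medskip\noindent
(i) For $d\geq 3$, {\em every placement of an admissible graph is a uniform limit of strictly auxetic placements}. If $m=dn$, the space of lattice strains can even be brought arbitrarily close to any prescribed subspace of the same dimension (Theorem~\ref{density}).

\smallskip\noindent
(ii) For $d\geq 2$, one sinusoidal shear of large slope and wavelength makes a general placement of an admissible graph strictly auxetic (Theorem~\ref{corrugation}).

\smallskip\noindent
(iii) For $d=2$, with no hypothesis on the graph, we give a combinatorial condition which is necessary and sufficient for the existence of generic strictly auxetic placements (Theorem~\ref{planar}).

\medskip
The paths obtained are true deformations. As in \cite{BSnew}, they are local, and in (i) we claim no lower bound on their length.

\paragraph{Overview.} We let the placement vary slowly from one layer of cells to the next, and average the strains of the layers. A first use of this idea shows that strain spaces fill some open set, possibly a very small one. A second use, with the layers close to a direction of resonance, turns small variations of the strain space into large ones. A theorem of Hopf on division algebras provides such directions when $d\geq 3$.

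Averaging over layers is the lamination method of the theory of composites \cite{Milton02}. Chevron laminates were used to obtain negative Poisson's ratios in \cite{Milton92}, and the rank one term produced by our shear is an analogue of the term in Nash's corrugations \cite{Nash}. The role of resonant directions in planar lattices was pointed out in \cite{Rocklin}. With rigid bars, averaging needs justification, because flexes of short wavelength create small divisors. We control them by subharmonicity, in the spirit of Green's function estimates for lattice operators \cite{Bourgain}.

\medskip
Section~\ref{sec:theory} fixes the notions and Section~\ref{sec:principles} states the results. Averaging is justified in Section~\ref{sec:layers} and applied to corrugations in Section~\ref{sec:corrugation}. Sections~\ref{sec:amplification} and \ref{sec:density} prove the density principle, and Section~\ref{sec:planar} treats the plane. Examples are given in Section~\ref{sec:gallery} and open problems in Section~\ref{sec:conclusion}.

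\section{Periodic frameworks and strain spaces}\label{sec:theory}

We follow \cite{BSflex,BSgeom}, with notation suited to changes of the periodicity group.

\paragraph{Periodic graph.} A $d$-periodic graph $(G,\Gamma)$ consists of a simple, locally finite graph $G=(V,E)$ and a group $\Gamma\simeq\Z^d$ acting freely by automorphisms $v\mapsto v+\gamma$, with finitely many orbits: $n$ of vertices and $m$ of edges. We identify $\Gamma$ with a lattice in $\R^d$. A {\em relaxation} is a subgroup of finite index, and we keep the same coordinates for it. A vector $k\in\R^d$ is {\em primitive} for $\Gamma$ if $k\cdot\Gamma=\Z$. Real multiples of primitive vectors are dense in $\R^d$.

\paragraph{Placements and flexes.} A {\em field} is a map $u:V\to\R^d$ with $u(v+\gamma)=u(v)+\Lambda_u\gamma$ for some matrix $\Lambda_u$. For an oriented edge $e=(v,w)$, put $u_e=u(w)-u(v)$. A {\em placement} is a field $p$ with $\Lambda_p$ invertible. Its rigidity map is
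$$R(p)u=(\langle p_e,u_e\rangle)_{e\in E/\Gamma}\in\R^m .$$
Fields in the kernel are {\em flexes}. The placement is {\em independent} if $R(p)$ is onto. In this case no edge has length zero and, by the implicit function theorem, every flex is the velocity of a smooth path of placements with constant edge lengths.

\paragraph{Strain space.} Let $\Sym$ be the space of symmetric $d\times d$ matrices, with the trace inner product. The {\em strain} of a field $u$ at $p$ is $\frac12(\Lambda_p^t\Lambda_u+\Lambda_u^t\Lambda_p)$, half the velocity of the Gram matrix $\Lambda_p^t\Lambda_p$. The strains of flexes form the {\em strain space} $W(p)\subset\Sym$. We call $p$ {\em strictly auxetic} if a strictly auxetic path passes through it. For independent $p$, this holds exactly when $W(p)$ contains a positive definite matrix, and it then holds for all nearby placements.

The substitution $(p,u)\mapsto(Fp,F^{-t}u)$ shows that $W(Fp)=W(p)$ for every invertible matrix $F$; see \cite{BSnew}. We may therefore normalize $\Lambda_p=I$.

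\paragraph{Regular placements.} Write $a\odot k=\frac12(ak^t+ka^t)$. For $k\neq0$, the $d$-dimensional space $L_k=\{a\odot k: a\in\R^d\}$ consists of the quadratic forms which vanish on $k^\perp$. A placement $p$ is {\em $k$-regular} if it is independent and
$$W(p)+L_k=\Sym .$$
It is {\em regular} if this holds for some $k$, and $(G,\Gamma)$ is {\em admissible} if it has a regular placement. Let $U_k$ be the space of fields with $\Lambda_u k^\perp=0$, modulo translations. Its dimension is $dn$.

\begin{lemma}\label{regular}
(a) A placement $p$ is $k$-regular if and only if $R(p)U_k=\R^m$.

\noindent
(b) Edge orbits can be added to a $k$-regular framework, keeping it $k$-regular, until $m=dn$.

\noindent
(c) If $m=dn$ and $p$ is $k$-regular, then flexes modulo trivial motions are determined by their strains, and $W(p)\oplus L_k=\Sym$.
\end{lemma}

\begin{pf}
A field has its strain in $L_k$ exactly when it differs from a member of $U_k$ by a trivial motion. This gives (a). If $m<dn$, there is a non-zero flex in $U_k$. It is not a trivial motion, since no skew matrix has rank one. Hence it changes the distance between some two vertices, and joining them raises the rank on $U_k$. This gives (b). In (c), flexes modulo trivial motions form a space of dimension $d^2-\binom{d+1}2=\binom d2$, which is the codimension of $L_k$.
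\end{pf}

Thus $k$-regularity is a Zariski open condition on $(p,k)$. Let $\Gr$ be the Grassmannian of $\binom d2$-dimensional subspaces of $\Sym$. For $m=dn$, the assignment $p\mapsto W(p)$ is a rational map to $\Gr$, defined at all regular placements.

\section{The main principles}\label{sec:principles}

\begin{theorem}[Density principle]\label{density}
Let $d\geq3$, let $p_0$ be any placement of an admissible graph $(G,\Gamma)$, and let $\epsilon>0$. For some relaxation of $\Gamma$, there is an independent and strictly auxetic placement $p$ with
\begin{equation}\label{close}
\Lambda_p=\Lambda_{p_0},\qquad |p(v)-p_0(v)|<\epsilon\quad\mbox{for all } v\in V .
\end{equation}
If $m=dn$, then the strain spaces of the regular placements satisfying (\ref{close}), taken over all relaxations, contain an open dense subset of $\Gr$.
\end{theorem}

\noindent
{\bf Remark.}\ If the bars of $p_0$ do not cross and $\epsilon$ is small, those of $p$ do not cross either. One may ask for a strain close to $\Lambda_p^t\Lambda_p$, that is, close to a uniform dilation. For $m=dn$, one may also ask that $W(p)$ be close to a space of traceless matrices. Placements with no non-trivial auxetic flex are therefore dense as well.

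\medskip
For primitive $k$, let $\Gamma_N=\{\gamma\in\Gamma: k\cdot\gamma\in N\Z\}$. For $b\perp k$, the {\em corrugation}
\begin{equation}\label{Phi}
\Phi_{N,t}(x)=x+\frac{tN}{2\pi}\sin\Big(\frac{2\pi\, k\cdot x}{N}\Big)\,b
\end{equation}
is a diffeomorphism of $\R^d$ which commutes with the translations in $\Gamma_N$.

\begin{theorem}[Corrugation principle]\label{corrugation}
Let $d\geq2$, let $k$ be primitive, let $0\neq b\perp k$, and let $p_0$ be $k$-regular with $\Lambda_{p_0}=I$. For every sufficiently large $\tau$, there are a sequence of integers $N\to\infty$ and numbers $t_N\to\tau$ such that $\Phi_{N,t_N}\circ p_0$ is an independent and strictly auxetic placement of $(G,\Gamma_N)$.
\end{theorem}

Now let $d=2$. Call two edges of $G$ equivalent if they lie in a common finite, generically rigid subgraph. The classes span the {\em rigid components} of $G$. When all of them are finite, $\Gamma$ permutes them freely. We then replace each by a minimally rigid spanning subgraph, compatibly with $\Gamma$, and denote the result by $G^\circ$. Any such choice may be used below.

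\begin{theorem}\label{planar}
For a $2$-periodic graph $(G,\Gamma)$, the following are equivalent.

\smallskip\noindent
(i) For some relaxation of $\Gamma$, there is a non-empty open set of strictly auxetic placements.

\smallskip\noindent
(ii) The rigid components of $G$ are finite, and every $\Gamma$-invariant subgraph of $G^\circ$ of average degree four has finitely many connected components, all translates of one another.

\smallskip\noindent
When these conditions hold, any non-crossing placement can be joined to a strictly auxetic one by a path of non-crossing placements, periodic for a relaxation of $\Gamma$.
\end{theorem}

\section{From uniform to modulated}\label{sec:layers}

Let $m=dn$ and let $k$ be primitive. Choose $\gamma_1\in\Gamma$ with $k\cdot\gamma_1=1$, and vertex representatives $v_1,\dots,v_n$. Up to translation, a field $u$ for $\Gamma_N$ is described by the restriction $g$ of $\Lambda_u$ to $k^\perp$ and by the {\em layer coordinates}
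$$X_j=\big(u(v_i+j\gamma_1)-u(v_1+(j-1)\gamma_1)\big)_{i=1}^n\in(\R^d)^n,\qquad j\in\Z/N\Z .$$
These data are arbitrary, and $\Lambda_u\gamma_1$ is the mean of the first components of the $X_j$. Fields for $\Gamma$ correspond to constant sequences.

For an edge representative $e$, the vector $u_{e+j\gamma_1}$ is the value of $g$ at a fixed vector plus a fixed integer combination of the components of $X_{j-\rho},\dots,X_{j+\rho}$. Here $\rho$ does not depend on $j$ or $N$. Let $Y_j$ be the layer coordinates of a placement with $\Lambda_p=I$. The flex equations become
\begin{equation}\label{system}
\sum_{|r|\leq\rho}A_r(Y_{j-\rho},\dots,Y_{j+\rho})\,X_{j+r}=f(Y_{j-\rho},\dots,Y_{j+\rho};g),
\end{equation}
where the square matrices $A_r$ and the vector $f$ are affine in the $Y_j$, and $f$ is linear in $g$. By Lemma~\ref{regular}, the placement is $k$-regular for $\Gamma_N$ exactly when this system is non-singular.

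A placement for $\Gamma$ has constant coefficients and a {\em symbol} $A(z)=\sum A_rz^r$. It is $k$-regular for $\Gamma$ exactly when $\det A(1)\neq0$. For $|z|=1$, $z\neq1$, the equation $\det A(z)=0$ means that there is a {\em Bloch flex} with character $\kappa(\gamma)=z^{k\cdot\gamma}$: a non-zero complex solution of the flex equations with $u(v+\gamma)=\kappa(\gamma)u(v)$.

When $Y_j$ varies slowly, one expects each layer to move as it would in a uniform framework. Bloch flexes may spoil this. The next lemma shows that they can be avoided by a choice of wavelength and amplitude. We use the norm $\|X\|^2=\frac1N\sum_j|X_j|^2$.

\begin{lemma}\label{modulation}
Let $A(z)=\sum_{|r|\leq\rho}A_rz^r$ have square matrix coefficients, and let $0<c<\pi$ be such that $\det A(e^{i\xi})\neq0$ for $0<|\xi|\leq c$. Let $J\subset(0,2)$ be a compact interval of positive length. There is $\eta_0>0$ with the following property.

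Let the matrices $B_r(s,t,h)$, $|r|\leq\rho$, be continuous for $|\mathrm{Im}\,s|\leq1$, $|t|\leq3$, $0\leq h\leq h_0$, holomorphic in $(s,t)$, and $1$-periodic in $s$. Assume that

\smallskip
(a) $\|B_r-A_r\|\leq\eta_0$;

(b) $B_r(s,0,h)$ does not depend on $s$ or $h$;

(c) $\sum_rB_r(s,t,0)e^{ir\xi}$ is invertible for $s\in\R$, $t\in J\cup\{0\}$, $|\xi|\leq c$.

\smallskip\noindent
Put $(T_N(t)X)_j=\sum_rB_r(j/N,t,1/N)X_{j+r}$ for $j\in\Z/N\Z$. Then, along a sequence $N\to\infty$, there are $t_N\in J$ such that $T_N(0)$ and $T_N(t_N)$ are invertible. Moreover, for every vector function $f$ with the regularity and periodicity of the $B_r$, the solution of $(T_N(t_N)X)_j=f(j/N,t_N,1/N)$ satisfies $\|X-X^0\|\to0$, where
$$X^0_j=\Big(\sum_rB_r(j/N,t_N,0)\Big)^{-1}f(j/N,t_N,0).$$
\end{lemma}

\begin{pf}
We bound the inverse by $O(e^{cN/8})$ and construct an approximate solution with error $O(e^{-cN/4})$.

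\smallskip\noindent
{\em Step 1: the inverse.} Let $\omega>0$ be the harmonic measure of $J$, seen from $0$ in the disc $|t|<3$ slit along $J$. Put $\alpha=c\omega/16$ and $\eta_1=(2\rho+1)\eta_0$. Let $\mu$ be the mean of $\log|\det A|$ on the unit circle. It is finite, since $\det A\not\equiv0$.

The operator $T_N(t)$ is within $\eta_1$ of the circulant operator with symbol $A$. The singular values $\sigma_i$ of the latter are those of the matrices $A(\zeta)$, $\zeta^N=1$. With $\Pi_N=\prod_i(\sigma_i+\eta_1)$, Weyl's inequalities for singular values give
\begin{equation}\label{weyl}
|\det T_N(t)|\leq\Pi_N,\qquad \|T_N(t)^{-1}\|\leq\frac{\Pi_N}{\eta_1|\det T_N(t)|}.
\end{equation}
The quantity $\frac1N\log\Pi_N$ is a Riemann sum of a continuous function, whose mean decreases to $\mu$ as $\eta_1\to0$. Hence $\Pi_N\leq e^{(\mu+\alpha)N}$ for small $\eta_0$ and large $N$.

By (b), $T_N(0)$ is circulant, with some symbol $B(z)$. If $a$ is the leading coefficient of $\det B$ and $z_l$ are its non-zero roots, then $|\det T_N(0)|=|a|^N\prod_l|z_l^N-1|$. By (c), no root equals $1$. By simultaneous approximation, let $N\to\infty$ so that $z_l^{N-1}\to1$ for all roots on the unit circle. Then every $z_l^N$ stays away from $1$. By Jensen's formula, $\frac1N\log|\det T_N(0)|$ tends to the mean of $\log|\det B|$ on the circle. This mean, the logarithmic Mahler measure, is continuous on non-zero polynomials of bounded degree. For small $\eta_0$ it exceeds $\mu-\alpha$.

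Thus, for large $N$ in our sequence, the subharmonic function
$$v(t)=\tfrac1N\log|\det T_N(t)|-\mu-\alpha$$
is non-positive on the disc, and $v(0)\geq-2\alpha$. The two constants theorem \cite{Ransford} gives $v(0)\leq\omega\max_Jv$. Choose $t_N\in J$ with $v(t_N)\geq-2\alpha/\omega=-c/8$, and write $T=T_N(t_N)$. By (\ref{weyl}),
\begin{equation}\label{inverse}
\|T^{-1}\|\leq\eta_1^{-1}e^{cN/8}.
\end{equation}

\noindent
{\em Step 2: a modified operator.} The complex general linear group is connected. Hence there is a smooth matrix function $\chi(\xi)$ on $\R/2\pi\Z$, zero for $|\xi|\leq c$, such that $A(e^{i\xi})+\chi(\xi)$ is invertible for all $\xi\neq0$. It depends only on $A$ and $c$. Regard $\chi$ as a Fourier multiplier and put $\tilde T=T+\chi$. For small $\eta_0$, the frozen symbols
$$\sum_rB_r(s,t,0)e^{ir\xi}+\chi(\xi),\qquad s,\xi\in\R,\ t\in J,$$
are invertible, by (c) on the arc $|\xi|\leq c$ and by (a) elsewhere. Let $K$ bound their inverses.

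Take a finite smooth partition $\sum_l\varphi_l(s)^2=1$ of $\R/\Z$, acting by multiplication at $s=j/N$. If the supports are short and $N$ is large, $\tilde T$ differs from a frozen operator by at most $1/(2K)$ on sequences of the form $\varphi_lX$. Therefore $\|\varphi_lX\|\leq2K\|\tilde T\varphi_lX\|$. The Fourier coefficients of $\chi$ decay rapidly, so the commutators $[\tilde T,\varphi_l]$ have norm $O(1/N)$. Summing squares over $l$, we obtain $\|\tilde T^{-1}\|=O(1)$.

Let $\tilde X=\tilde T^{-1}f$. The sequence $X^0$ samples a function with bounded derivative, and $\chi(0)=0$. Hence $\|\tilde TX^0-f\|\to0$, and so $\|\tilde X-X^0\|\to0$.

\smallskip\noindent
{\em Step 3: the error.} Index the Fourier modes by $|q|\leq N/2$, with $\xi=2\pi q/N$. Let $\|\cdot\|_w$ be the norm obtained by multiplying the $q$-th Fourier coefficient by
$$w(q)=\exp\big(\pi\max\{0,|q|-cN/(4\pi)\}\big).$$
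This weight is $1$ for $|\xi|\leq c/2$ and at least $e^{cN/4}$ for $|\xi|\geq c$. A cyclic shift by $q$ changes it by a factor at most $e^{\pi|q|}$. By holomorphy, the discrete Fourier coefficients of $B_r-A_r$ have norm at most $3\eta_0e^{-2\pi|q|}$. Hence $\|T-A\|_w\leq C\eta_0$, with $C$ depending only on $\rho$. Likewise $\|f\|_w=O(1)$.

For $|\xi|\geq c/2$, the inverse of $A+\chi$ is bounded by a constant $K_0$ independent of $\eta_0$. Using $(A+\chi)\tilde X=f-(T-A)\tilde X$ on these modes, we find
$$\|\tilde X\|_w\leq\|\tilde X\|+K_0\big(\|f\|_w+C\eta_0\|\tilde X\|_w\big).$$
If $CK_0\eta_0\leq\frac12$, then $\|\tilde X\|_w=O(1)$, and so $\|\chi\tilde X\|=O(e^{-cN/4})$. Finally, $X-\tilde X=T^{-1}\chi\tilde X$ tends to zero by (\ref{inverse}).
\end{pf}

\section{Corrugations}\label{sec:corrugation}

For $b\perp k$, define an operator on $\Sym$ by
$$\Theta_{b,k}(Q)=(b^tQb)\,kk^t .$$
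Its square is zero.

\begin{lemma}\label{shear}
Let $m=dn$, let $k$ be primitive, let $b\perp k$, and let $p_0$ be $k$-regular with $\Lambda_{p_0}=I$. There are $N\to\infty$ and $t_N\to1$ such that $p_0$ and $p_N=\Phi_{N,t_N}\circ p_0$ are both $k$-regular for $\Gamma_N$, and
$$W(p_N)\longrightarrow(1+\tfrac12\Theta_{b,k})\,W(p_0).$$
\end{lemma}

\begin{pf}
Put $s=j/N$, $h=1/N$, $\beta=t\cos2\pi s$ and $F=I+\beta\,bk^t$, so that $F^{-1}=I-\beta\,bk^t$. By (\ref{Phi}), the corrugated vector of the edge $e+j\gamma_1$ is an entire function of $(s,t,h)$, equal to $F(p_0)_e$ at $h=0$. In (\ref{system}), substitute $X_j=F^{-t}Z_j$ in each of the $n$ components, with $F$ evaluated at $s=j/N$. The system for $Z$ has entire coefficients $B_r(s,t,h)$. When $h=0$ or $t=0$, they equal the coefficients $A_r$ of $p_0$. Since $A(1)$ is invertible, Lemma~\ref{modulation} applies for any $J$, with $c$ and $h_0$ small.

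Let $Q\in W(p_0)$ and let $g$ be the restriction of $Q$ to $k^\perp$. The frozen solution describes the unique flex of $Fp_0$, up to translation, whose lattice matrix restricts to $g$. That matrix is
$$\Lambda(s)=Q-\beta\,Qbk^t+\beta^2(b^tQb)\,kk^t .$$
Indeed, $\Lambda(s)$ restricts to $g$, and $F^t\Lambda(s)=Q+\beta(kb^tQ-Qbk^t)$ is the sum of a member of $W(Fp_0)$ and a skew matrix. The mean of $\Lambda(s)$ is $Q+\frac{t^2}2\Theta_{b,k}(Q)$. By Lemma~\ref{modulation}, the exact flex of $p_N$ has a lattice matrix which differs from this mean, at $t=t_N$, by $o(1)$. Now let $J$ shrink to $1$ and take a diagonal sequence.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{corrugation}]
Deleting edges preserves independence and strict auxeticity, so by Lemma~\ref{regular} we may assume $m=dn$. By regularity, some $Q\in W(p_0)$ is positive definite on $k^\perp$. In particular $b^tQb>0$. Hence $Q+\frac{\tau^2}2(b^tQb)kk^t$ is positive definite for all large $\tau$. Apply Lemma~\ref{shear} to the vector $\tau b$.
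\end{pf}

Large corrugations also give information about small displacements, because the map $W$ is rational. Let $m=dn$. For a relaxation $\Gamma'$ with $(G,\Gamma')$ admissible, let $\cZ(\Gamma')\subset\Gr$ be the Zariski closure of the set of strain spaces of regular placements. It is irreducible. We call $\Gamma'$ {\em rich} if $\cZ(\Gamma')=\Gr$. In that case, $W$ is a submersion on a dense open set of placements. By affine invariance, the same is true among placements with $\Lambda_p=I$.

Suppose a placement for $\Gamma'$ is $k$-regular for $\Gamma'_N$. Then all nearby placements for $\Gamma'$ are $k$-regular for both groups. Their two strain spaces coincide, since one contains the other and the dimensions agree. Consequently,
\begin{equation}\label{inclusion}
\cZ(\Gamma')\subset\cZ(\Gamma'_N).
\end{equation}

\begin{lemma}\label{rich}
An admissible graph with $m=dn$ has a rich relaxation.
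\end{lemma}

\begin{pf}
Choose $\Gamma'$ so that $\cZ=\cZ(\Gamma')$ has the largest possible dimension. Apply Lemma~\ref{shear} to a regular placement $p_0$ for $\Gamma'$. By (\ref{inclusion}) and irreducibility, $\cZ(\Gamma'_N)=\cZ$ for the integers $N$ provided there. Hence $(1+\frac12\Theta_{b,k})W(p_0)\in\cZ$. The directions $k$ to which this applies are dense, and $b\perp k$ has arbitrary length. So $1+\theta\Theta_{b,k}$ maps $\cZ$ into itself for all $b\perp k$ and all $\theta\geq0$. As $\cZ$ is algebraic, this holds for all real $\theta$.

The Lie algebra of the stabilizer of $\cZ$ in $SL(\Sym)$ therefore contains the span $\mathfrak c$ of the operators $\Theta_{b,k}$. Under $SL(d)$, the space $\mathfrak{sl}(\Sym)$ is the sum of two irreducible modules: the image of $\mathfrak{sl}(d)$, and the tensors with vanishing contraction. The condition $b\cdot k=0$ puts the submodule $\mathfrak c\neq0$ in the second summand, so it equals that summand. The Lie algebra generated by $\mathfrak c$ is normalized by both summands. It is thus a non-zero ideal of the simple algebra $\mathfrak{sl}(\Sym)$. Hence $\cZ$ is invariant under $SL(\Sym)$, which acts transitively on $\Gr$.
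\end{pf}

\section{Amplification near a resonance}\label{sec:amplification}

In this section and the next, $d\geq3$, the graph is admissible with $m=dn$, and we fix $\epsilon>0$ and a placement $p_0$ with $\Lambda_{p_0}=I$. Let $\cR\subset\Gr$ consist of the spaces $W(p)$, where $p$ is a regular placement for a rich relaxation, $p$ satisfies (\ref{close}), and $W$ is a submersion at $p$. This set is open and, by Lemma~\ref{rich}, non-empty. Its closure $\overline{\cR}$ is unchanged if the submersion requirement is dropped. Our aim is to prove $\overline{\cR}=\Gr$.

A {\em resonance} is a triple $\phi=(k,a,S)$ of two non-zero vectors and a non-zero $S\in\Sym$ with $Sk=0$. Thus $L_k\subset S^\perp$. We put $\nu=a\odot k$ and
$$\Sigma(\phi)=\{W\in\Gr:\ \nu\in W\subset S^\perp\}.$$
This is a smaller Grassmannian, which depends continuously on $\phi$. A pair $(\phi,W)$ with $W\in\Sigma(\phi)$ is {\em simple} if $W\cap L_k=\R\nu$ and $Sa\neq0$.

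Simple pairs persist when $W$ is perturbed. Indeed, $W+L_k=S^\perp$ and $L_a\not\subset S^\perp$, so the map $(a,k)\mapsto a\odot k$ modulo $W$ is a submersion at the given point. Every nearby $W'$ thus contains some $a'\odot k'$ with $(a',k')$ near $(a,k)$. Then $W'\cap L_{k'}$ is a line, and we take for $S'$ a normal to $W'+L_{k'}$ near $S$.

\begin{lemma}\label{amplification}
If $(\phi,W)$ is simple and $W\in\overline{\cR}$, then $\Sigma(\phi)\subset\overline{\cR}$.
\end{lemma}

\begin{pf}
Since $\overline{\cR}$ is closed, it suffices to treat simple pairs arbitrarily close to the given one. By persistence, we may assume $W\in\cR$. Rename the corresponding rich relaxation $\Gamma$. Near $W$, choose a real analytic section $W'\mapsto p(W')$ of the strain space map, with values in regular placements satisfying (\ref{close}).

\smallskip\noindent
{\em Step 1: choice of layers.} For a matrix $F$ near $I$, the replacement
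$$(k,a,S,W)\longmapsto(F^tk,\ F^ta,\ F^{-1}SF^{-t},\ F^tWF)$$
gives a nearby simple pair, whose space stays in the domain of the section. Use it first to make $k\cdot\gamma\neq0$ for all non-zero $\gamma\in\Gamma$. The characters $\gamma\mapsto e^{i\xi k\cdot\gamma}$, $\xi\in\R$, are then dense among all unitary characters.

The placement $p(W)$ is regular for some primitive vector, so it has no Bloch flex for some non-trivial character. Absence of Bloch flexes is an open condition on the placement and the character. Hence it holds for a non-trivial character $e^{i\xi k\cdot\gamma}$, and it survives a second replacement which makes $k$ proportional to a primitive vector. Rescale $k$ to be primitive, and let $A(W';z)$ be the symbol of $p(W')$ in this direction. We have arranged that $\det A(W;z)\not\equiv0$.

\smallskip\noindent
{\em Step 2: coordinates.} Write $L_k=\R\nu\oplus L_*$ and $W=\R\nu\oplus W_*$, and choose $\sigma\notin S^\perp$. Then $\Sym=\R\nu\oplus W_*\oplus L_*\oplus\R\sigma$. The spaces near $W$ are
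\begin{equation}\label{chart}
W'=\big\{x\nu+Q+(x\beta+MQ)+(\delta x+\lambda(Q))\sigma:\ x\in\R,\ Q\in W_*\big\},
\end{equation}
with coordinates $\delta\in\R$, $\beta\in L_*$, $\lambda:W_*\to\R$ and $M:W_*\to L_*$. The space $W'$ meets $L_k$ non-trivially exactly when $\delta=0$. In that case it belongs to a nearby simple pair with the same $k$.

At $p=p(W')$, the rigidity map is injective on fields with $\Lambda_u=0$, modulo translations. Sending $R(p)u$ to the strain of $u$ identifies the cokernel of this restriction with $\Sym/W'$. Up to a non-vanishing analytic factor, $\det A(W';1)$ is therefore the determinant of $L_k\to\Sym/W'$. Up to such a factor, it equals $\delta$.

\smallskip\noindent
{\em Step 3: choice of a side.} Let $y=(\beta,\lambda,M)$. By Step 2 and the implicit function theorem, the zeros of $\mathrm{Re}\det A(W';e^{i\xi})$ near $(W,0)$ form an analytic graph $\delta=\psi(y,\xi)$. Here $\psi$ is even in $\xi$ and $\psi(y,0)=0$. Either $\psi\equiv0$, or $\psi=\xi^{2l}\psi_1$ with $\psi_1(y,0)\not\equiv0$. In the second case, move $W$ slightly along $\delta=0$ to a point where $\psi_1(y,0)\neq0$. In both cases $\psi$ does not change sign near the base point, so one side of the hypersurface $\delta=0$ is free of zeros.

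Center the coordinates (\ref{chart}) at this base point, with the sign of $\sigma$ chosen so that the free side is $\delta>0$. We still have $\det A(W;z)\not\equiv0$. For small $c>0$ and all $W'$ near $W$,
\begin{equation}\label{side}
\begin{array}{ll}
\det A(W;e^{i\xi})\neq0 &\mbox{if } 0<|\xi|\leq c,\\[2pt]
\det A(W';e^{i\xi})\neq0 &\mbox{if } |\xi|\leq c \mbox{ and } \delta>0 .
\end{array}
\end{equation}

\noindent
{\em Step 4: modulation.} Let $M_0:W_*\to L_*$ be any linear map, written as a finite sum $\sum_{l\geq1}\beta_l\lambda_l$ of rank one maps. Put
$$\tilde\beta(s)=\sqrt2\sum_l\beta_l\cos2\pi ls,\qquad \tilde\lambda(s)=-\sqrt2\sum_l\lambda_l\cos2\pi ls .$$
Both have mean zero, and $\tilde\beta\tilde\lambda$ has mean $-M_0$. Fix an interval $J\subset(0,2)$ around $1$. For small $\eta>0$, let $W(s,t)$ be the space with coordinates
$$\delta=\eta^2,\qquad\beta=t\eta\tilde\beta(s),\qquad\lambda=t\eta\tilde\lambda(s),\qquad M=0,$$
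and let $Y(s,t)$ be the layer coordinate of $p(W(s,t))$.

Let $p_{N,t}$ be the placement for $\Gamma_N$ with $Y_j=Y(j/N,t)$, with lattice matrix $I$, and agreeing with $p(W)$ at $v_1$. The first component of every $Y_j$ is $\gamma_1$. Hence displacements do not accumulate: all vertices are within $O(\eta)$ of their positions in $p(W)$, uniformly in $N$. So $p_{N,t}$ satisfies (\ref{close}) for small $\eta$.

The system (\ref{system}) for $p_{N,t}$ has coefficients
$$B_r(s,t,h)=A_r\big(Y(s-\rho h,t),\dots,Y(s+\rho h,t)\big).$$
For small $\eta$, they are holomorphic on the domain required in Lemma~\ref{modulation}, and within $\eta_0$ of the coefficients of $A(W;z)$. Condition (b) is clear, and (c) follows from (\ref{side}). We obtain $N\to\infty$ and, after passing to a subsequence, $t_N\to t\in J$. The placements $p_{N,t_N}$ are $k$-regular. So are the uniform placements $p_{N,0}$, and therefore $\Gamma_N$ is rich, by (\ref{inclusion}). Thus $W(p_{N,t_N})\in\overline{\cR}$.

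\smallskip\noindent
{\em Step 5: averaging.} Fixing $g$ fixes the class of the strain modulo $L_k$, and every class arises. Write this class as $Q+\theta\sigma$, with $Q\in W_*$. By (\ref{chart}), the frozen strain at $s$ is
$$Q+\theta\sigma+\frac{\theta-t\eta\tilde\lambda(s)(Q)}{\eta^2}\,\big(\nu+t\eta\tilde\beta(s)\big).$$
Its mean is $Q+t^2M_0Q+\theta\eta^{-2}(\nu+\eta^2\sigma)$. By Lemma~\ref{modulation}, the spaces $W(p_{N,t_N})$ converge to
$$\R(\nu+\eta^2\sigma)\oplus\{Q+t^2M_0Q:\ Q\in W_*\},$$
which thus lies in $\overline{\cR}$. The term $t^2M_0$ does not shrink with $\eta$. Letting $\eta\to0$ and then shrinking $J$ to $1$, we find that the sum of $\R\nu$ and the graph of $M_0$ lies in $\overline{\cR}$. Since $S^\perp=\R\nu\oplus W_*\oplus L_*$, these spaces are dense in $\Sigma(\phi)$.
\end{pf}

\section{Proof of the density principle}\label{sec:density}

Call a resonance {\em attained} if $\Sigma(\phi)\subset\overline{\cR}$. The attained resonances form a closed set.

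\begin{lemma}\label{hopf}
Every $W\in\Gr$ lies in some $\Sigma(\phi)$, and a non-empty open set of resonances is attained.
\end{lemma}

\begin{pf}
Identify $\Sym/W$ with $\R^d$. Then $(a,k)\mapsto a\odot k$ modulo $W$ is a commutative bilinear multiplication on $\R^d$. Hopf's theorem \cite{Hopf} states that such a multiplication has zero divisors when $d\geq3$; neither associativity nor a unit is assumed. Thus $0\neq a\odot k\in W$ for some $a,k$. It follows that $W+L_k\neq\Sym$, and any non-zero normal $S$ to this sum satisfies $Sk=0$.

Apply this to some $W\in\cR$. Perturb $a$ so that $Sa\neq0$, and choose a nearby general member of the new $\Sigma(\phi)$. This gives a simple pair whose space is still in $\cR$. Every nearby resonance also belongs to such a pair, and is attained by Lemma~\ref{amplification}.
\end{pf}

For a second resonance $\phi'=(k',a',S')$, with $\nu'=a'\odot k'$, write $\phi\to\phi'$ if
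$$\langle S,\nu'\rangle=\langle S',\nu\rangle=0,\qquad Sk'\neq0,\qquad\nu\notin L_{k'},\qquad S'a'\neq0 .$$

\begin{lemma}\label{step}
If $\phi$ is attained and $\phi\to\phi'$, then $\phi'$ is attained.
\end{lemma}

\begin{pf}
Since $Sk'\neq0=S'k'$, the space $P=S^\perp\cap S'^\perp$ has codimension two, and $P\cap L_{k'}$ has dimension $d-1$. The latter contains $\nu'$, while $\nu\in P\setminus L_{k'}$. Choose a complement to $P\cap L_{k'}$ in $P$ which contains $\nu$, and add $\R\nu'$ to it. The result $W$ has dimension $\binom d2$ and lies in $\Sigma(\phi)\subset\overline{\cR}$. The pair $(\phi',W)$ is simple, so Lemma~\ref{amplification} applies.
\end{pf}

\begin{lemma}\label{chain}
For a dense set of pairs $(\phi,\phi'')$, there is $\phi'$ with $\phi\to\phi'\to\phi''$.
\end{lemma}

\begin{pf}
Consider the triples $(\phi,\phi'',k')$ for which $Sk',S''k'$ are linearly independent and $\nu,\nu''$ are linearly independent modulo $L_{k'}$. They form a Zariski open subset of a smooth irreducible real variety. Over this subset, the solutions $(a',S')$ of
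$$a'\cdot Sk'=a'\cdot S''k'=0,\qquad S'k'=0,\qquad\langle S',\nu\rangle=\langle S',\nu''\rangle=0$$
form a vector bundle. The remaining requirements for $\phi\to\phi'\to\phi''$ are
$$S'a'\neq0,\qquad S'k''\neq0,\qquad\nu'\notin L_{k''},\qquad S''a''\neq0 .$$
These are Zariski open conditions on the total space. They hold on a dense subset as soon as they hold at one point. With $e_i$ the standard basis, one such point is
$$\phi=(e_2,\,e_2,\,e_1\odot e_3),\quad\phi'=(e_1,\,e_2,\,e_2\odot e_3),\quad\phi''=(e_3,\,e_1+e_3,\,e_1\odot e_1).$$
Projecting the dense subset to the pairs $(\phi,\phi'')$ proves the lemma.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{density}]
A linear map normalizes $\Lambda_{p_0}=I$, at the cost of a constant factor in $\epsilon$. Suppose first that $m=dn$. Let $\phi$ range over the open set of Lemma~\ref{hopf}. By Lemmas~\ref{step} and \ref{chain}, a dense set of resonances $\phi''$ is attained. Hence all resonances are attained, and Lemma~\ref{hopf} gives $\overline{\cR}=\Gr$. In particular, $\cR$ meets the open set of subspaces which contain a positive definite matrix. If $m<dn$, add edges as in Lemma~\ref{regular}, apply the result just proved, and delete the added edges.
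\end{pf}

\section{Auxetic graphs in the plane}\label{sec:planar}

Every cycle of a quotient graph has a {\em gain}, the period which joins the ends of its lifts. For a non-empty set $C$ of edge orbits, with $n'$ vertices and $c'$ connected components, let its {\em rank} $\rho'$ be the dimension of the span of the gains of its cycles. Put
$$f(C)=2(n'-c')+2\rho'-1 .$$
Both $n'-c'$ and $\rho'$ are monotone in $C$. Malestein and Theran \cite{MT} proved that generic planar placements are independent if and only if $|C|\leq f(C)$ for all $C$. If the components of $C$ have $n_i$ vertices and $m_i$ edges, this inequality reads
\begin{equation}\label{count}
\sum_i(m_i-2n_i+2)\leq2\rho'-1 .
\end{equation}
We also use Laman's theorem \cite{Laman}: a finite graph is generically independent in the plane if and only if every non-empty edge set on $n'$ vertices has at most $2n'-3$ edges. A minimal violation is rigid, and so lies in one rigid component. Hence all finite subgraphs of $G^\circ$ satisfy Laman's count.

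\begin{pf}[Proof of Theorem~\ref{planar}]
{\em (ii) implies (i).} Let $q$ be a large prime and $\Gamma'=q\Gamma$. We show that $(G^\circ,\Gamma')$ is admissible.

For a vertex set $X$ of $G^\circ/\Gamma'$, let $D(X)$ be $2|X|$ minus the number of edges spanned by $X$. The function $D$ is submodular. It is non-negative, since otherwise large finite pieces of the lift would violate Laman's count. Call a non-empty $X$ {\em tight} if $D(X)=0$.

The minimal tight sets are connected and pairwise disjoint, with no edges between them. Let $K$ be their union, possibly empty. If $K\neq\emptyset$, it lifts to a $\Gamma$-invariant subgraph of average degree four. There are only finitely many such subgraphs, so we may assume that $q$ exceeds the number of components of each. By (ii), $\Gamma'$ then acts transitively on these components. So $K$ is connected and of rank two, and it is contained in every tight set.

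We claim that every non-empty $X$ with $D(X)\leq1$ satisfies $|X\cap K|>|K|/2$. Otherwise, take a counterexample $X$ which is minimal under inclusion. It is connected and not tight. By submodularity and minimality, it lies in $K$ or is disjoint from $K$. If a translate $X'$ under $\Gamma/\Gamma'$ meets $X$, then $X\cup X'$ is not tight: either $K$ is empty or $X\cup X'$ does not contain it. Hence $D(X\cap X')\leq1$, and so $X'=X$. The stabilizer of $X$ acts freely on its vertices and edges, so its order divides $D(X)=1$. It follows that $|X|\leq n$. The simple cycles of $X$ then have gains which are bounded independently of $q$ and lie in $q\Gamma$. For large $q$ these gains vanish. Thus $X$ lifts to a finite subgraph and $D(X)\geq2$, a contradiction.

By the claim, any two non-empty sets with $D\leq1$ intersect. So at most one term in (\ref{count}) is positive. A term is at most $2$, with equality only for a component containing $K$, which has rank two. A component of rank zero contributes at most $-1$. Hence the sum is at most $-1$, $1$, $2$ for $\rho'=0,1,2$, respectively.

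Add a new vertex orbit carrying a loop, with a gain $\gamma\neq0$ which is parallel to no non-zero gain of a simple cycle. The loop adds $1$ to the sum, and raises the rank unless it is already two. So (\ref{count}) still holds. A generic placement of $(G^\circ,\Gamma')$ is therefore independent and has a flex which changes the length of the period $\gamma$. It is $k$-regular for $k\perp\gamma$.

Theorem~\ref{corrugation} now gives an open set of strictly auxetic placements of $(G^\circ,\Gamma'_N)$. For large $q$, the vertices of any rigid component lie in distinct orbits. On a dense open subset, the components thus move as rigid bodies, and the deformations of $G^\circ$ are deformations of $G$. This proves (i).

If a non-crossing placement is given, start from a nearby generic placement for $\Gamma'$. For bounded $t$, the maps $\Phi_{N,t}$ are uniformly bi-Lipschitz. On discs of fixed radius they are within $O(1/N)$ of uniformly bi-Lipschitz affine maps. For large $N$, no crossing is therefore created as $t$ increases from $0$ to $t_N$. This proves the last assertion of the theorem.

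\medskip\noindent
{\em (i) implies (ii).} Take a generic strictly auxetic placement for a relaxation $\Gamma'$, and a maximal independent set $B$ of edge orbits. Some flex lengthens all periods. Hence $B$ stays independent when a loop of any non-zero gain is added at a new vertex. Choosing the gain of a cycle of $C$, we get
\begin{equation}\label{strict}
|C|\leq f(C)-1\qquad\mbox{for all } C\subset B \mbox{ of positive rank}.
\end{equation}

For an edge orbit $e\notin B$, there is a non-empty $C\subset B$ with $|C|\geq f(C+e)\geq f(C)\geq|C|$. By (\ref{strict}), $C$ has rank zero. The equalities then force $C$ to be connected with $2n'-3$ edges, and $e$ to close a cycle of gain zero in $C$. Thus
\begin{quote}
$(*)$ every edge of $G$ outside the lift $\tilde B$ of $B$ joins two vertices of a finite rigid subgraph of $\tilde B$.
\end{quote}

Suppose $G$ has an infinite rigid component. It contains two edges $e$ and $e+\gamma$, with $0\neq\gamma\in\Gamma'$. By $(*)$, their end-points lie in a finite rigid subgraph $H\subset\tilde B$. Our placement of $B$ is $k$-regular for every $k$, since it has a positive definite strain. Choose a primitive $k$ which is orthogonal to no non-zero period joining two vertices of $H$. For large $N$, the vertices of $H$ lie in distinct orbits of $\Gamma'_N$. By Theorem~\ref{corrugation}, $(\tilde B,\Gamma'_N)$ has a generic strictly auxetic placement for some such $N$. In it, all translates $H+j\gamma$ are infinitesimally rigid, and consecutive ones share two vertices. So no flex changes the length of the period $N\gamma$, a contradiction.

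The rigid components are therefore finite. Repeat the argument with $G^\circ$ in place of $G$. By $(*)$ and Laman's count, $B$ now consists of all edge orbits, so (\ref{strict}) holds throughout $G^\circ/\Gamma'$. A $\Gamma$-invariant subgraph of average degree four has a quotient $C$ by $\Gamma'$ with $|C|=2n'$. By Laman's count, it has no isolated vertices and has positive rank. Then (\ref{strict}) gives $\rho'\geq c'+1$, so $c'=1$ and $\rho'=2$. Thus the subgraph has finitely many components, and they are translates of one another.
\end{pf}

\section{A gallery of admissible graphs}\label{sec:gallery}

Admissibility passes to periodic subgraphs, so we list examples with $m=dn$.

\paragraph{Frameworks with an elliptic curve.} Let $d=3$. The class treated in \cite{BSelliptic}, with silica and zeolites in view, consists of independent frameworks with $m=3n$ and $\dim W=3$ for which the determinant defines a non-singular cubic curve in the projective plane of $W$. All their graphs are admissible. It is even enough that $W$ contain one invertible matrix. Indeed, if $W$ met every $L_k$ non-trivially, the singular matrices $a\odot k$ would fill a two-dimensional subset of that plane, since a quadratic form has at most two linear factors up to scale. The determinant would then vanish on $W$. So, whatever the test of \cite{BSelliptic} decides for a framework, both outcomes occur arbitrarily close to it on larger cells.

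\paragraph{Grids.} The standard grid on $\Z^d$ has $n=1$, and $W$ consists of the matrices with zero diagonal. It is $k$-regular when no coordinate of $k$ vanishes. Thus an arbitrarily small displacement of the joints makes the cubic grid strictly auxetic. For the square grid, take $k=(1,1)$ and $b=(1,-1)$. The limiting strain of the corrugated grid is proportional to
$$\begin{pmatrix}\tau^2&\tau^2-1\\ \tau^2-1&\tau^2\end{pmatrix},$$
which is positive definite for $\tau^2>1/2$.

\paragraph{Vertex-sharing simplices.} Take two $d$-simplices with a common vertex, and let the columns of $P_1$ and $P_2$ be their edge vectors at that vertex. Replicate them with periods $\Lambda=P_1-P_2$. This gives the kagome graph for $d=2$ and the cristobalite graph for $d=3$. Modulo translations, a flex is a pair of skew matrices $\Omega,\Omega'$, and $\Lambda_u=\Omega P_1-\Omega'P_2$.

Let $P_1=I$, let $P_2$ be twice the cyclic shift, and let $k=e_d$. A flex in $U_k$ satisfies $\Omega e_i=2\Omega'e_{i+1}$ for $i<d$. Skew symmetry gives $\Omega'_{j,i+1}=\Omega'_{j+1,i}$ for $i,j<d$. So $\Omega'$ is constant on antidiagonals, hence symmetric, hence zero. Then $\Omega=0$ too. Thus $R(p)$ is injective on $U_k$, and these graphs are admissible in every dimension.

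\section{Conclusion}\label{sec:conclusion}

In dimension three and higher, an admissible graph together with approximate positions of its joints cannot rule out auxetic behavior. For $m=dn$, these data do not restrict the strain space to any proper closed set. In the plane, the graphs which support generic strictly auxetic behavior are recognized by a combinatorial condition, and one corrugation realizes each of them.

\medskip
The following questions are not settled here.

\medskip\noindent
(1)\ Are strictly auxetic placements dense for admissible graphs in the plane? The amplification argument gives nothing for $d=2$, where $\Sigma(\phi)$ is a point.

\medskip\noindent
(2)\ Estimate, in terms of $\epsilon$, the size of the cell and the length of the auxetic interval in Theorem~\ref{density}.

\medskip\noindent
(3)\ Our displacements change the lengths of bars slightly. Does a density principle hold for zeolites whose tetrahedra are kept exactly regular?

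\end{document}
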